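\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Fl}{Fl}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cH}{\mathcal H}
\newcommand{\tM}{\widetilde M}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bZ}{\mathbf Z}

\title{Flags of flats and the equivariant relaxation theorem\\
for matroid Kazhdan--Lusztig polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Karn, Nasr, Proudfoot and Vecchi proved that relaxing an orbit of stressed hyperplanes changes the equivariant Kazhdan--Lusztig, inverse Kazhdan--Lusztig and $Z$-polynomials of a matroid by universal induced terms. We give a short proof of all three identities at once. Each polynomial is a universal combination of permutation representations on flags of flats, and the flags gained or lost in a relaxation are ordered set partitions of the relaxed hyperplanes. We then evaluate the correction terms by Pieri's rule, without using the known formulas for uniform matroids.
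\end{abstract}

\section{Introduction}

\subsection*{Definitions}

Let a finite group $W$ act on a matroid $M$ of rank $k$ with ground set $E$. Let $R(W)$ be the ring of virtual rational representations of $W$. For a flat $F$, write $M^F$ for the restriction, $M_F$ for the contraction, and $W_F$ for the stabilizer.

The equivariant Kazhdan--Lusztig polynomial $P_M^W$, inverse Kazhdan--Lusztig polynomial $Q_M^W$ and $Z$-polynomial $Z_M^W$ lie in $R(W)[t]$ \cite{GPY,Pro,PXY}. We define them as in \cite[\S2]{KNPV}. They equal $1$ if $E$ is empty. For loopless $M$ with $k>0$, they are determined recursively by
\begin{gather}
Z_M^W=\sum_{[F]}t^{\rk F}\Ind_{W_F}^W P_{M_F}^{W_F},\qquad
\deg P_M^W<k/2,\qquad t^kZ_M^W(t^{-1})=Z_M^W(t),\label{defP}\\
\sum_{[F]}(-1)^{\rk F}\Ind_{W_F}^W\bigl(Q_{M^F}^{W_F}\otimes P_{M_F}^{W_F}\bigr)=0,\label{defQ}
\end{gather}
where $[F]$ runs over the $W$-orbits of flats. If $M$ has loops, then $P_M^W=Q_M^W=0$, and $Z_M^W$ is unchanged by deleting the loops.

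A hyperplane $H$ of cardinality $h\ge k$ is \emph{stressed} if all its $k$-subsets are circuits. Let $\cH$ be its $W$-orbit. The \emph{relaxation} $\tM$ is the matroid whose bases are the bases of $M$ together with all $k$-subsets of members of $\cH$ \cite{FNV,KNPV}. An ordering of $H$ gives a homomorphism $W_H\to\fS_h$, and $\Res^{\fS_h}_{W_H}$ denotes pullback along it.

\subsection*{The theorems}

\begin{theorem}[{\cite[Theorem 1.3]{KNPV}}]\label{A}
For all $h\ge k\ge1$ there are $p_{k,h},q_{k,h},z_{k,h}\in R(\fS_h)[t]$ such that, for every matroid $M$ of rank $k$, every finite group $W$ acting on $M$, and every stressed hyperplane $H$ of cardinality $h$,
\begin{align*}
P_{\tM}^W&=P_M^W+\Ind_{W_H}^W\Res^{\fS_h}_{W_H}p_{k,h},\\
Q_{\tM}^W&=Q_M^W+\Ind_{W_H}^W\Res^{\fS_h}_{W_H}q_{k,h},\\
Z_{\tM}^W&=Z_M^W+\Ind_{W_H}^W\Res^{\fS_h}_{W_H}z_{k,h}.
\end{align*}
\end{theorem}

The companion theorem evaluates the correction terms and shows that their coefficients are honest representations. We identify $R(\fS_h)$ with the symmetric functions of degree $h$, so that skew Specht modules become skew Schur functions $s_{\lambda/\mu}$. We set $s_\lambda=0$ if $\lambda$ is not weakly decreasing or is written with a negative exponent.

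\begin{theorem}[{\cite[Theorem 1.4]{KNPV} for $p$ and $q$}]\label{B}
We have $p_{1,h}=q_{1,h}=s_h$ and $z_{1,h}=0$. For $k\ge2$,
\begin{align*}
p_{k,h}&=\sum_{0<i<k/2}s_{(h-2i+1,\,(k-2i+1)^i)/(k-2i,\,(k-2i-1)^{i-1})}\,t^i,\\
q_{k,h}&=\sum_{0\le i<k/2}\bigl(s_{(h-k+1,\,2^i,\,1^{k-2i-1})}+s_{(h-k+2,\,2^{i-1},\,1^{k-2i})}\bigr)\,t^i,\\
z_{k,h}&=\sum_{j=0}^{k-2}t^js_j\,p_{k-j,h-j}+t^{k-1}(s_{k-1}s_{h-k+1}-s_h).
\end{align*}
All coefficients of these polynomials are honest representations.
\end{theorem}

\subsection*{Previous proofs}

Ferroni, Nasr and Vecchi \cite{FNV} proved Theorem~\ref{A} for trivial $W$. We know of two approaches for general $W$.

The original proof \cite[\S3]{KNPV} inducts on the rank, applying the theorem to contractions of $M$. One orbit of hyperplanes can give several orbits in a contraction. The proof therefore needs a double coset lemma, followed by a rearrangement of iterated inductions and restrictions. It is written out for $P$ and $Z$; the parallel argument for $Q$ is omitted. It produces virtual representations. The formulas for $p$ and $q$ are then deduced from the formulas of Gao, Xie and Yang \cite{GXY} for uniform matroids.

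Elias, Miyata, Proudfoot and Vecchi \cite[\S9]{EMPV} recover the result from their theory of categorical valuative invariants. This applies more generally, to stressed flats. It rests on decompositions of base polytopes, split exact complexes, and categorifications of theorems of McMullen and of Ardila and Sanchez.

\subsection*{What is new}

Our contribution is the proofs. For Theorem~\ref{A} we compare the flags of flats of $M$ and $\tM$ directly, as $W$-sets. We never relax a minor, and we need no double cosets, polytopes or complexes. One argument covers $P$, $Q$ and $Z$, and the only representation theory it uses is the elementary identity \eqref{fibre}. The whole proof is Section~\ref{secA}. Section~\ref{secB} derives Theorem~\ref{B} from the resulting formula, using only textbook facts about Schur functions. The formula for $z$ is not stated in \cite{KNPV}, though it is implicit in the recursion there.

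The ingredients have precedents. Expansions of $P$ in flag numbers are due to Wakefield \cite{Wak} and to Proudfoot, Xu and Young, who also give an equivariant version \cite[Theorems 3.3 and 6.1]{PXY}. Flags of flats are used to prove valuativity in \cite{FS,EMPV}. The flats of a relaxation are described in \cite[\S3]{FNV}. Bonin and Kung \cite{BK} record the effect of a circuit-hyperplane relaxation on the $\mathcal G$-invariant, which encodes counts of maximal flags. We assume none of these results.

\section{Proof of Theorem \ref{A}}\label{secA}

Write $[X]\in R(W)$ for the permutation representation of a finite $W$-set $X$. If $X\to Y$ is a map of finite $W$-sets with fibres $X_y$, then by the definition of induction
\begin{equation}\label{fibre}
[X]=\sum_{[y]\in Y/W}\Ind_{W_y}^W[X_y].
\end{equation}

We write $\alpha\models k$, or $|\alpha|=k$, if $\alpha=(\alpha_1,\dots,\alpha_r)$ is a sequence of positive integers with sum $k$. The empty sequence has sum $0$, and juxtaposition denotes concatenation. For loopless $M$ of rank $k$ and $\alpha\models k$, let $\Fl_\alpha(M)$ be the $W$-set of flags of flats
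\[
\emptyset=F_0\subset F_1\subset\dots\subset F_r=E,\qquad \rk F_i-\rk F_{i-1}=\alpha_i.
\]

\begin{lemma}\label{expand}
There are polynomials $P_\alpha,Q_\alpha,Z_\alpha\in\mathbb Z[t]$, depending only on $\alpha$, such that for every loopless $M$ of rank $k$, every $W$ acting on $M$, and each $f\in\{P,Q,Z\}$,
\[
f_M^W=\sum_{\alpha\models k}f_\alpha\,[\Fl_\alpha(M)].
\]
\end{lemma}

\begin{proof}
Put $P_\emptyset=Q_\emptyset=Z_\emptyset=1$. For $\alpha\models k>0$, define the three polynomials recursively by
\begin{gather}
Z_\alpha=P_\alpha+t^jP_\gamma\ \text{ where }\alpha=(j)\gamma,\qquad
\deg P_\alpha<k/2,\qquad t^kZ_\alpha(t^{-1})=Z_\alpha(t),\label{recP}\\
\sum_{\beta\gamma=\alpha}(-1)^{|\beta|}Q_\beta P_\gamma=0.\label{recQ}
\end{gather}
These can be solved: if $t^jP_\gamma=\sum_{i=0}^k a_it^i$, then $P_\alpha=\sum_{i<k/2}(a_{k-i}-a_i)t^i$, and $Q_\alpha$ occurs in \eqref{recQ} with coefficient $(-1)^k$.

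Apply \eqref{fibre} to the map that sends a flag of type $\beta\gamma$ to its flat of rank $|\beta|$. This gives
\begin{equation}\label{cut}
[\Fl_{\beta\gamma}(M)]=\sum_{[F]:\ \rk F=|\beta|}\Ind_{W_F}^W\bigl([\Fl_\beta(M^F)]\otimes[\Fl_\gamma(M_F)]\bigr).
\end{equation}
When $\beta=(j)$, the set $\Fl_\beta(M^F)$ is a single point. Now multiply \eqref{recP} and \eqref{recQ} by $[\Fl_\alpha(M)]$ and sum over $\alpha\models k$. By \eqref{cut}, the results say exactly that the three sums in the lemma satisfy \eqref{defP} and \eqref{defQ}. Those recursions have a unique solution.
\end{proof}

For $\nu\models h$, let $\Pi_\nu$ be the permutation representation of $\fS_h$ on ordered set partitions of $\{1,\dots,h\}$ with block sizes $\nu_1,\nu_2,\dots$. Put $c=h-k+1$. For $k\ge2$ and $\beta=(\beta_1,\dots,\beta_r)\models k-1$, put
\[
\delta_\beta=\Pi_{(\beta_1,\dots,\beta_r,\,c)}-\Pi_{(\beta_1,\dots,\beta_{r-1},\,\beta_r+c)}\in R(\fS_h).
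\]

\begin{lemma}\label{relax}
Let $k\ge2$ and $\alpha\models k$. Then $M$ and $\tM$ are loopless, and
\[
[\Fl_\alpha(\tM)]-[\Fl_\alpha(M)]=
\begin{cases}
\Ind_{W_H}^W\Res^{\fS_h}_{W_H}\delta_\beta&\text{if }\alpha=\beta1,\\
0&\text{if $\alpha$ does not end in }1.
\end{cases}
\]
\end{lemma}

\begin{proof}
We first compare flats. Let $J\in\cH$. The restriction $M^J$ is uniform of rank $k-1$, so the flats of $M$ inside $J$ are $J$ and its subsets of size at most $k-2$. In $\tM$, a subset of $J$ of size at most $k-1$ stays independent when any element of $E$ is added, and a larger subset spans. So the flats of $\tM$ inside $J$ are its subsets of size at most $k-1$. In particular, $\emptyset$ is a flat of both matroids.

The only new independent sets are the new bases. A set that contains a $k$-subset of $J$ and is not contained in $J$ already spans $M$. Hence a set lying in no member of $\cH$ keeps its rank, as do its supersets, and it is a flat of both matroids or of neither.

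Thus relaxation replaces each hyperplane $J\in\cH$ by its $(k-1)$-subsets and changes no other flat or its rank. Each such subset determines $J$, which is its closure in $M$.

If $\alpha$ does not end in $1$, flags of type $\alpha$ contain no hyperplane, so they are unchanged. Let $\alpha=\beta1$ with $\beta=(\beta_1,\dots,\beta_r)$. A flag is gained when its hyperplane $F_r$ is a $(k-1)$-subset of some $J\in\cH$, and lost when $F_r$ equals some $J\in\cH$. Sending a flag to $J$ maps each of these two $W$-sets to the single orbit $\cH$. Their fibres over $H$ consist of all chains of subsets
\begin{align*}
\text{gained:}\quad&F_1\subset\dots\subset F_{r-1}\subset F_r\subset H,\\
\text{lost:}\quad&F_1\subset\dots\subset F_{r-1}\subset H,
\end{align*}
with $|F_i|=\beta_1+\dots+\beta_i$ for each $F_i$ shown. These are the ordered set partitions of $H$ in the two terms of $\delta_\beta$, and $W_H$ acts on them through $\fS_h$. Apply \eqref{fibre}.
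\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For $k\ge2$, Lemmas \ref{expand} and \ref{relax} give the theorem with
\begin{equation}\label{answer}
p_{k,h}=\sum_{\beta\models k-1}P_{\beta1}\,\delta_\beta,\qquad
q_{k,h}=\sum_{\beta\models k-1}Q_{\beta1}\,\delta_\beta,\qquad
z_{k,h}=\sum_{\beta\models k-1}Z_{\beta1}\,\delta_\beta.
\end{equation}
For $k=1$, the hyperplane $H$ is the nonempty set of loops, $W_H=W$, and $\tM$ is loopless. So $P$ and $Q$ change from $0$ to $1$, while $Z=1+t$ is unchanged. Take $p_{1,h}$ and $q_{1,h}$ to be the trivial representation, and $z_{1,h}=0$.
\end{proof}

\begin{remark}
For $k\ge2$ the proof applies to every invariant with an expansion as in Lemma~\ref{expand}. By \eqref{cut}, such invariants are closed under convolution and convolution inverse. They therefore include the equivariant inverse $Z$-polynomial, whose relaxation formula was found explicitly by Gao, Li and Xie \cite{GLX}.
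\end{remark}

\section{Evaluating the correction terms: proof of Theorem \ref{B}}\label{secB}

The case $k=1$ was settled above, so we evaluate \eqref{answer}. Fix $c\ge1$ and let $k$ vary, with $h=k+c-1$. Put $e_n=s_{(1^n)}$ and
\[
\sigma(x)=\sum_{n\ge0}s_nx^n,\qquad g_c(y)=\sum_{n\ge0}s_{c+n}y^n.
\]
We use the following standard facts \cite[Chapter 7]{Sta}:
\begin{itemize}
\item $\Pi_\nu=s_{\nu_1}s_{\nu_2}\cdots$ and $1/\sigma(x)=\sum_n e_n(-x)^n$.
\item $s_{\lambda/\mu}$ is the generating function of semistandard tableaux of shape $\lambda/\mu$.
\item (Pieri) $e_as_\mu$ is the sum of the $s_\lambda$ for which $\lambda/\mu$ consists of $a$ boxes in distinct rows. Dually, $s_{\lambda/(1)}$ is the sum of the $s_\mu$ for which $\lambda/\mu$ is one box.
\end{itemize}

\paragraph{Step 1: generating series, and the formula for $z$.}
Define three weights on sequences by
\[
b_\alpha=s_{\alpha_1}\cdots s_{\alpha_r},\qquad
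u_{\beta j}=b_\beta\,s_{j+c},\qquad
d_{\beta1}=b_\beta\,s_c-u_\beta.
\]
Here $b_\emptyset=1$, $u_\emptyset=0$, and $d_\alpha=0$ unless $\alpha$ ends in $1$. Thus $d_{(1)}=s_c$, and $d_{\beta1}=\delta_\beta$ for nonempty $\beta$. For $w\in\{b,u,d\}$, define power series in $x$ and $y$ by
\[
\bP_w=\sum_\alpha w_\alpha x^{|\alpha|}P_\alpha(y/x),\quad
\bZ_w=\sum_\alpha w_\alpha x^{|\alpha|}Z_\alpha(y/x),\quad
\bQ_w=\sum_\alpha w_\alpha(-x)^{|\alpha|}Q_\alpha(y/x).
\]
For $k\ge2$, the degree $k$ parts of $\bP_d$, $\bZ_d$ and $\bQ_d$ are $x^kp_{k,h}(y/x)$, $x^kz_{k,h}(y/x)$ and $(-x)^kq_{k,h}(y/x)$. Since $P_{(1)}=1$, the degree $1$ part of $\bP_d$ is $xs_c$.

For nonempty $\gamma$, each weight satisfies $w_{\beta\gamma}=b_\beta w_\gamma$, with the single exception $d_{\beta1}=b_\beta d_{(1)}-u_\beta$. Put $t=y/x$ in \eqref{recP} and \eqref{recQ}, multiply by $w_\alpha x^{|\alpha|}$, and sum over $\alpha$. Separating the terms with $\gamma=\emptyset$, we get
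\begin{align}
\bZ_b&=\sigma(y)\bP_b,&\bQ_b\bP_b&=1,\label{eb}\\
\bZ_u&=\sigma(y)\bP_u+y\,g_{c+1}(y),&\bQ_u+\bQ_b\bP_u&=0,\label{eu}\\
\bZ_d&=\sigma(y)\bP_d-x\,g_c(y)+(x+y)s_c,&\bQ_d+\bQ_b\bP_d&=x\bQ_u.\label{ed}
\end{align}
The degree $k$ part of the left equation in \eqref{ed} is the stated formula for $z_{k,h}$.

\paragraph{Step 2: solving the equations.}
Each $\bZ_w$ is \emph{symmetric}, meaning invariant under $x\leftrightarrow y$. Call a series \emph{upper} if it involves only monomials $x^ay^i$ with $a>i$. The series $\bP_b-1$, $\bP_u$ and $\bP_d$ are upper, and multiplication by a power series in $x$ preserves this property. Write $A_{a,i}$ for the coefficient of $(-x)^a(-y)^i$ in $A$. If $A$ is upper and $A-B$ is symmetric, then
\begin{equation}\label{reflect}
A_{a,i}=B_{a,i}-B_{i,a}\qquad(a>i).
\end{equation}

Divide the left equations in \eqref{eb}--\eqref{ed} by the symmetric series $\sigma(x)\sigma(y)$. The first shows that $\bP_b/\sigma(x)-1$ is symmetric. It is also upper, hence zero, so $\bQ_b=1/\sigma(x)$. Put
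\[
\Theta=-\frac{\bP_d}{\sigma(x)},\qquad G_c=\frac{g_c(y)}{\sigma(x)\sigma(y)}.
\]
The series $\Theta$ and $\bQ_u=-\bP_u/\sigma(x)$ are upper, and the remaining equations give
\begin{equation}\label{solved}
\bQ_u-yG_{c+1}\ \text{ and }\ \Theta+xG_c\ \text{ are symmetric},\qquad \bQ_d=\Theta+x\bQ_u.
\end{equation}

Let $T_c(a,i)=e_as_{(c,1^i)}$, taken to be zero if $a<0$ or $i<0$. In Pieri's rule for this product, the first row gains zero or one box, the next $j$ rows grow to length $2$, and the other boxes extend the first column. Thus
\begin{equation}\label{pieri}
T_c(a,i)=\sum_{j=0}^{\min(a,i)}s_{(c,\,2^j,\,1^{a+i-2j})}
+\sum_{j=0}^{\min(a-1,i)}s_{(c+1,\,2^j,\,1^{a+i-1-2j})}.
\end{equation}
(This expansion is also used in \cite[\S3]{GLX}.) By its case $i=0$, the sum $\sum_{n=0}^{m}(-1)^ns_{c+n}e_{m-n}$ telescopes to $s_{(c,1^m)}$. Hence $g_c(y)/\sigma(y)=\sum_m s_{(c,1^m)}(-y)^m$, and so $(G_c)_{a,i}=T_c(a,i)$.

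Now apply \eqref{reflect} to \eqref{solved}, and cancel the common terms using \eqref{pieri}. For $a>i$ this gives
\begin{align}
(\bQ_u)_{a,i}&=T_{c+1}(i,a-1)-T_{c+1}(a,i-1)=s_{(c+1,\,2^i,\,1^{a-i-1})},\label{Qu}\\
\Theta_{a,i}&=T_c(a-1,i)-T_c(i-1,a)\notag\\
&=s_{(c,\,2^i,\,1^{a-i-1})}+s_{(c+1,\,2^{i-1},\,1^{a-i})}+s_{(c+1,\,2^i,\,1^{a-i-2})}.\label{Theta}
\end{align}

\paragraph{Step 3: the formula for $q$.}
By \eqref{solved}, the series $\bQ_d$ is upper and $(\bQ_d)_{a,i}=\Theta_{a,i}-(\bQ_u)_{a-1,i}$. By \eqref{Qu}, the subtracted term is the last term of \eqref{Theta}; both vanish when $a=i+1$. With $a=k-i$, the other two terms are the stated coefficient of $t^i$ in $q_{k,h}$.

\paragraph{Step 4: the formula for $p$.}
We have $\bP_d=-\sigma(x)\Theta$. Since $\Theta_{a,0}=e_{a-1}s_c$, it follows that $\bP_d(x,0)=xs_c$. So $p_{k,h}$ has no constant term for $k\ge2$. It has degree less than $k/2$ because $\bP_d$ is upper.

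Let $0<i<k/2$ and $n=k-2i-1$. Let $C_j$ be the skew shape $(c+1,2^i,1^j)/(1)$. The terms of \eqref{Theta} are the ways to remove one box from $(c+1,2^i,1^{a-i-1})$, so $\Theta_{i+1+j,\,i}=s_{C_j}$. The coefficient of $t^i$ in $p_{k,h}$ is therefore
\begin{equation}\label{alt}
\sum_{j=0}^n(-1)^js_{n-j}\,s_{C_j}.
\end{equation}
Let $D_j$ be $C_j$ with its bottom row extended $n-j$ boxes to the left. Then $D_n=C_n$, and
\[
s_{n-j}\,s_{C_j}=s_{D_j}+s_{D_{j+1}}\qquad(0\le j<n).
\]
To see this, take a tableau of shape $C_j$ with bottom left entry $v$, and a weakly increasing row of length $n-j$ with last entry $v'$. Attach the row with $v'$ immediately left of $v$ if $v'\le v$, and immediately below $v$ otherwise. This is a bijection onto the tableaux of shapes $D_j$ and $D_{j+1}$. So \eqref{alt} telescopes to $s_{D_0}$, where
\[
D_0=\bigl(c+1+n,\,(n+2)^i\bigr)\big/\bigl(n+1,\,n^{i-1}\bigr).
\]
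Since $c+1+n=h-2i+1$, this is the shape in Theorem~\ref{B}.

Finally, skew Schur functions and their products are classes of honest representations. So is $s_{k-1}s_{h-k+1}-s_h$, which is a nonzero permutation representation with one trivial summand removed. Hence $p_{k,h}$, $q_{k,h}$ and $z_{k,h}$ have honest coefficients. \qed

\end{document}
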